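\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[2]{\textsc{\underline{Step #1}: #2.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Euler flows with measure vorticity]{Bounded Euler flows with measure vorticity: rectifiable sheets and conservation of energy}
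\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a bounded weak solution of the inhomogeneous incompressible Euler system satisfies the exact local energy balance whenever its vorticity is a finite measure. This holds in every dimension, for any measurable density bounded away from zero and infinity, and for locally integrable pressure. Nothing is assumed about traces, or about the geometry and the evolution of the singular set. Even for constant density, only a conditional result was known. The proof rests on a structure theorem: if a bounded vector field has measure divergence and curl, then the codimension one part of these measures is carried by a rectifiable set, across which the field jumps. We then show that the equations force this set to move with the fluid. It follows that bounded two-fluid flows which are irrotational away from an interface of finite area cannot dissipate. It also follows that, for bounded velocities, anomalous dissipation in the inviscid limit requires the $L^1$ norm of the vorticity to diverge.
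\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the balance of kinetic energy for weak solutions of
\begin{equation}\label{E}\tag{E}
\left\{\begin{array}{l}
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=f\\
\partial_t\rho+\dv(\rho u)=0\\
\dv u=0
\end{array}\right.\qquad\text{in }\Omega\times(0,T),
\end{equation}
with $\Omega\subset\R^d$ open and $d\ge2$. The unknowns are the density $\rho$, the velocity $u$ and the pressure $p$ of an ideal incompressible fluid, and $f$ is a given force. We write $u_t=u(\cdot,t)$, and we denote the vorticity by $\omega_{ij}=\partial_iu_j-\partial_ju_i$. We are interested in flows whose vorticity is a measure. This is the natural class for vortex sheets and for interfaces between immiscible fluids.

\subsection{Background}
Following Duchon and Robert \cite{DR00}, the dissipation of a weak solution is the distribution $D[u]$ defined by
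\begin{equation}\label{eq:balance}
\partial_t\Big(\rho\frac{|u|^2}{2}\Big)+\dv\Big(\Big(\rho\frac{|u|^2}{2}+p\Big)u\Big)=f\cdot u-D[u].
\end{equation}
For $\rho\equiv1$, Onsager \cite{On49} identified one third of a derivative as the threshold for $D[u]\equiv0$. Conservation above the threshold is proved in \cite{Ey94,CET94,CCFS08}, and its failure below the threshold in \cite{Is18}. A bounded field with a jump across a hypersurface lies exactly at the threshold. Its energy flux through small scales is bounded, but scaling gives no reason for it to vanish, and in compressible models such jumps do dissipate. It is therefore a basic question whether vortex sheets can play in incompressible fluids the role that shocks play in gases.

Shvydkoy \cite{Sh09} showed that sufficiently regular sheets conserve energy. De Rosa and Inversi \cite{DRI24} proved conservation for all bounded solutions in $L^1_tBV_x$, and Inversi \cite{In25} extended this to bounded deformation. De Rosa, Inversi and Nesi \cite{DRIN24} showed that the dissipation does not charge space-time hypersurfaces on which the velocity and the pressure have traces. These results do not cover general vortex sheets. A bound on the mass of $\omega$ controls neither $\nabla u$ nor its symmetric part, even for a flat sheet (see Remark \ref{r:sharp}), and it does not provide a hypersurface on which to take traces. Bounded solutions with measure vorticity are studied in \cite{In25}, where conservation is obtained under the additional hypothesis that $\omega$ does not charge a certain singular set of $u$. The general case was left open.

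Less is known for variable density. The criteria in \cite{LS16,FGSW17,CY19} require Besov regularity of the density or time regularity of the velocity. Inversi and Violini \cite{IV24} treated simultaneous jumps of density and velocity. They proved $D[u]\equiv0$ when $\rho\in L^1_tBV_x\cap SBV_{x,t}$, the velocity is in $L^1_tBV_x$ or in $SBD_{x,t}$, and the pressure is bounded and has traces on Lipschitz hypersurfaces. As explained in \cite[Remark 1.5]{IV24}, the space-time hypotheses serve to exclude a wild evolution of the jump sets.

\subsection{Main results}
We use the following notion of solution.

\begin{definition}\label{d:weak}
A weak solution is a triple $(\rho,u,p)$ with $\rho,u\in L^\infty$ and $p\in L^1_\loc$ which solves \eqref{E} in the sense of distributions for some $f\in L^1_\loc$, and which satisfies the no-vacuum condition $\rho\ge\rho_0$ for a constant $\rho_0>0$.
\end{definition}

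We write $\omega\in L^1_t\mathcal M_x$ if $\omega_t$ is a finite measure for a.e. $t$ and $\int_0^T|\omega_t|(\Omega)\dd t<\infty$.

\begin{theorem}\label{t:main}
Let $(\rho,u,p)$ be a weak solution with $\omega\in L^1_t\mathcal M_x$. Then $D[u]\equiv0$.
\end{theorem}

For $\rho\equiv1$ this removes the additional hypothesis in \cite{In25}. It also contains the $BV$ case of \cite[Corollary 1.4]{IV24}, without the regularity assumptions on the density and the pressure. For constant density there is a short proof, given in Remark \ref{r:homogeneous}. It uses the Lamb form of the equations, which is not available for a rough density. In general we need to understand the singularities of $u$, and this is the content of the next two theorems.

Recall that $x$ is a \emph{jump point} of a field $u$ if $u(x+\ell\,\cdot)$ converges in $L^1_\loc$, as $\ell\to0$, to a profile
\begin{equation}\label{eq:profile}
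U(y)=u^\pm\quad\text{for }\pm y\cdot n>0,\qquad\text{with } u^+\ne u^-\text{ and }|n|=1.
\end{equation}

\begin{theorem}\label{t:structure}
Let $u\in L^\infty(\Omega;\R^d)$, and assume that $\dv u$ and $\omega$ are finite measures. Let $\mu$ be the total variation of the pair $(\dv u,\omega)$, and set
\[
\Sigma_u:=\Big\{x\in\Omega:\ \limsup_{r\to0}\,r^{1-d}\mu(B_r(x))>0\Big\}.
\]
Then $\Sigma_u$ is countably $\Ha^{d-1}$-rectifiable, $\Ha^{d-1}$-a.e. point of $\Sigma_u$ is a jump point, and
\[
(\dv u)\llcorner\Sigma_u=n\cdot(u^+-u^-)\,\Ha^{d-1}\llcorner\Sigma_u,\qquad
\omega\llcorner\Sigma_u=n\wedge(u^+-u^-)\,\Ha^{d-1}\llcorner\Sigma_u.
\]
At every $x\in\Omega\setminus\Sigma_u$, the mean oscillation of $u$ on $B_r(x)$ tends to zero with $r$.
\end{theorem}

This is an analogue of the Federer--Vol'pert theorem for $BV$ functions \cite[Theorem 3.78]{AFP00}. Its proof belongs instead to the theory of removable sets for bounded analytic functions and Lipschitz harmonic functions \cite{Da98,DM00,Vo03,NToV14}. As in those works, we pass from a bounded potential to $L^2$ bounds for the Riesz transform on a subset. Rectifiability then follows from the theorem of Nazarov, Tolsa and Volberg. Our measure is vector valued, and we deal with this by combining Clifford multiplication with an absorption argument in the non-homogeneous $T(1)$ theorem.

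For a solution as in Theorem \ref{t:main}, we set
\begin{equation}\label{eq:mu}
\mu:=|\omega_t|\otimes\dd t,\qquad \Sigma:=\{(x,t):x\in\Sigma_{u_t}\}.
\end{equation}
By Theorem \ref{t:structure}, at $\mu$-a.e. $z=(x,t)\in\Sigma$ the field $u_t$ has a jump profile $U_z$ with $u^+\cdot n=u^-\cdot n$. Let
\[
W_z(y,s):=U_z(y-su^-)=U_z(y-su^+)
\]
be the corresponding flat sheet moving with the fluid. We write $\Cy_r(z):=B_r(x)\times(t-r,t+r)$ and $\Cy_r:=\Cy_r(0)$.

\begin{theorem}\label{t:motion}
Let $(\rho,u,p)$ be as in Theorem \ref{t:main}, and extend $u$ by zero.
\begin{enumerate}
\item[(i)] For every $R>0$, the functions $z\mapsto\|u(z+\ell\,\cdot)-W_z\|_{L^1(\Cy_R)}$ tend to zero in $\mu$-measure on $\Sigma$ as $\ell\to0$.
\item[(ii)] If $p$ is bounded, the convergence holds at $\mu$-a.e. $z\in\Sigma$, and $\mu\llcorner\Sigma$ is concentrated on a countably $\Ha^d$-rectifiable subset of space-time.
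\end{enumerate}
\end{theorem}

Thus, for bounded pressure, the space-time rectifiability of the velocity jumps is a consequence of the equations. Only part (i) is needed for Theorem \ref{t:main}.

We give three applications. The first concerns sheets and interfaces of arbitrary shape.

\begin{corollary}\label{c:interface}
Let $(\rho,u,p)$ be a weak solution. Suppose that for a.e. $t$ there is a relatively closed set $S_t\subset\Omega$ such that $\omega_t$ is a measure in $\Omega\setminus S_t$, and that $\Ha^{d-1}(S_t)+|\omega_t|(\Omega\setminus S_t)$ is bounded by an integrable function of $t$. Then $D[u]\equiv0$.
\end{corollary}

In particular, this applies to the classical Kelvin--Helmholtz and Rayleigh--Taylor problems, where the flow is irrotational on each side of an interface. As long as the velocity is bounded, no energy is lost unless the area of the interface fails to be integrable in time. Roll-up, cusps and changes of topology are all allowed.

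The second application shows that no energy is lost at a wall. In contrast with \cite[Corollary 1.6]{IV24}, no strong normal trace is assumed.

\begin{corollary}\label{c:wall}
Let $\Omega$ be bounded and Lipschitz, and let $(\rho,u,p)$ be a weak solution with $p\in L^\infty$, $f\in L^1$ and $\omega\in L^1_t\mathcal M_x$. Assume that $\int_\Omega u_t\cdot\nabla\varphi\dd x=0$ for all $\varphi\in C_c^\infty(\R^d)$ and a.e. $t$. Then
\[
\frac{d}{dt}\int_\Omega\rho\frac{|u|^2}{2}\dd x=\int_\Omega f\cdot u\dd x\qquad\text{in }\mathcal D'((0,T)).
\]
\end{corollary}

The third concerns the inviscid limit.

\begin{corollary}\label{c:viscous}
Let $u_\nu$, $\nu\to0$, be Leray solutions of the unforced homogeneous Navier--Stokes equations on $\T^d\times(0,T)$, with viscosity $\nu$, vorticity $\omega_\nu$ and a common initial datum. If
\[
\sup_\nu\big(\|u_\nu\|_{L^\infty_{x,t}}+\|\omega_\nu\|_{L^1_{x,t}}\big)<\infty,
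\]
then $\nu\int_0^\tau\int_{\T^d}|\nabla u_\nu|^2\dd x\dd t\to0$ for every $\tau<T$.
\end{corollary}

In three dimensions the $L^1$ norm of the vorticity is the total length of the vortex lines, weighted by circulation. For bounded velocities, Corollary \ref{c:viscous} gives a precise form to Taylor's view \cite{Ta38} that turbulent dissipation relies on the stretching of these lines.

\begin{remark}\label{r:sharp}
Neither the bound on the velocity nor the bound on the vorticity can be dropped from Theorem \ref{t:main}. There are non-conservative planar solutions with vorticity in $C_tL^q_x$ for some $q>1$ \cite{BCK24}, and there are bounded dissipative solutions starting from a flat vortex sheet \cite{Sz11}.

Boundedness is also essential in Theorem \ref{t:structure}. If $\omega$ is the length measure on the four-corner Cantor set, which is purely unrectifiable, then the Biot--Savart velocity belongs to $L^q_\loc$ for every $q<\infty$.

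Finally, our class is contained neither in $BV$ nor in $BD$. By \cite{Ru55}, there is a bounded holomorphic function $F$ in the upper half-plane whose derivative is not integrable near a boundary point. Set $u_1-iu_2=F$, and extend $u_1$ oddly and $u_2$ evenly. Then $u$ is bounded and divergence-free, and its vorticity is a sheet of bounded strength on a line. However, its symmetric gradient is not a locally finite measure.
\end{remark}

\subsection{Plan of the paper}
Section \ref{s:tools} contains elementary estimates for fields with measure divergence and curl, the results on singular integrals that we quote, and a form of the momentum equation. In Section \ref{s:proofs} we prove Theorems \ref{t:structure}, \ref{t:motion} and \ref{t:main}, in this order, and then the corollaries.

\section{Tools}\label{s:tools}

\subsection{Fields with measure divergence and curl}
We combine divergence and curl into a Dirac operator, as is customary in Clifford analysis \cite{GM91}. Let $\Lambda\supset\R^d$ be the exterior algebra of $\R^d$, with its Euclidean norm. For $v\in\R^d$ and $\xi\in\Lambda$ set $\cl(v)\xi:=v\wedge\xi+\iota_v\xi$, where the contraction $\iota_v$ is the adjoint of $v\wedge\cdot$. The map $\cl(v)$ is symmetric and $\cl(v)^2=|v|^2\,\mathrm{Id}$. Hence
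\begin{equation}\label{eq:isometry}
|\cl(v)\xi|=|v|\,|\xi|.
\end{equation}
The operator $\A:=\sum_j\cl(e_j)\partial_j$ satisfies $\A^2=\Delta$, and on vector fields it acts by
\[
\A u=\dv u+\sum_{i<j}\omega_{ij}\,e_i\wedge e_j.
\]
We identify $\omega$ with the last sum. We denote by $\X(\Omega)$ the set of $u\in L^\infty(\Omega;\R^d)$ such that $\A u$ is a finite measure. The following fact is standard.

\begin{lemma}\label{l:cut}
Let $S\subset\Omega$ be relatively closed with $\Ha^{d-1}(S)<\infty$, and let $u\in\X(\Omega\setminus S)$. Then $u\in\X(\Omega)$ and
\[
|\A u|(S)\le C_d\|u\|_{L^\infty}\Ha^{d-1}(S).
\]
In particular, $|\A u|\ll\Ha^{d-1}$ for every $u\in\X(\Omega)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the measure $\A u$ on $\Omega\setminus S$. Given $\varphi\in C_c^\infty(\Omega)$ and $\delta>0$, cover $S\cap\supp\varphi$ by finitely many open balls $B_i$ centered on $S$, with radii $r_i<\delta$ and $\sum r_i^{d-1}\le C_d\Ha^{d-1}(S)+\delta$. Set $\chi:=\min\{1,\min_ir_i^{-1}\dist(\cdot,B_i)\}$. Then $\chi\varphi$ has compact support in $\Omega\setminus S$, and $\|\nabla\chi\|_{L^1}\le C_d\sum r_i^{d-1}$. Moreover $\chi\to1$ on $\Omega\setminus S$ as $\delta\to0$. Testing with $\chi\varphi$ and letting $\delta\to0$, we get
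\[
|\langle\A u-\sigma,\varphi\rangle|\le C_d\|u\|_{L^\infty}\|\varphi\|_{L^\infty}\Ha^{d-1}(S).
\]
This proves the first claim. The second follows by applying the first to compact $\Ha^{d-1}$-null sets.
\end{proof}

Fix a radial kernel $0\le\eta\in C_c^\infty(B_1)$ of unit mass. We write $\eta_r=r^{-d}\eta(\cdot/r)$ and $u^r=u*\eta_r$. Mollification always acts in space only.

\begin{lemma}\label{l:dyadic}
Let $u\in\X(\Omega)$ and $\mu=|\A u|$. If $\dist(x,\Omega^c)>r$, then
\begin{equation}\label{eq:dyadic}
|u^{r/2}-u^r|(x)+r|\nabla(u^{r/2}-u^r)|(x)\le C\min\big\{\|u\|_{L^\infty},\,r^{1-d}\mu(B_r(x))\big\}.
\end{equation}
If the $r$-neighborhood $(A)_r$ of a set $A$ is compactly contained in $\Omega$, then
\begin{equation}\label{eq:L1}
\|u-u^r\|_{L^1(A)}\le Cr\,\mu((A)_r).
\end{equation}
\end{lemma}

\begin{proof}
The function $\eta_{1/2}-\eta$ is radial and has zero mean. By Newton's theorem, it equals $\Delta\psi$ for some $\psi\in C_c^\infty(B_1)$. Therefore
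\[
u^{r/2}-u^r=r^2\sum_j\cl(e_j)\,(\partial_j\psi_r)*\A u.
\]
This gives the second bound in \eqref{eq:dyadic}, and the first is obvious. To obtain \eqref{eq:L1}, integrate \eqref{eq:dyadic} and sum over the scales $2^{-j}r$, $j\ge0$.
\end{proof}

We record two consequences. By \eqref{eq:L1}, a uniformly bounded sequence $u_k$ for which $|\A u_k|$ is locally uniformly bounded is precompact in $L^1_\loc$. Moreover, a bounded $\Lambda$-valued solution of $\A U=0$ in $\R^d$ is harmonic, and hence constant.

\subsection{The Riesz transform}
Let $k(x)=a_d\,x/|x|^d$ be the gradient of the fundamental solution of the Laplacian. For a finite signed measure $m$ we set
\[
R_\e m(x):=\int_{|x-y|>\e}k(x-y)\dd m(y).
\]
If $m\ge0$, the Riesz transform is said to be bounded on $L^2(m)$ if the operators $g\mapsto R_\e(gm)$ are bounded on $L^2(m)$ uniformly in $\e$. For $\lambda>1$, we denote by $\|g\|_{m,\lambda}$ the smallest $A\ge0$ such that
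\[
\inf_c\int_Q|g-c|^2\dd m\le A^2\,m(\lambda Q)\qquad\text{for every cube }Q.
\]
We quote three theorems. The first is the $T(1)$ theorem without doubling.

\begin{theorem}[\cite{NTV03,To01}]\label{t:T1}
Let $m\ge0$ be a finite measure with $m(B_r(x))\le Nr^{d-1}$ for all $x$ and $r$. Let $K\in C^1(\R^d\setminus\{0\})$ be odd, with $|K(x)|+|x||\nabla K(x)|\le N|x|^{1-d}$. Set $S_\e g(x):=\int_{|x-y|>\e}K(x-y)g(y)\dd m(y)$. Then, for every $\lambda>1$,
\[
\sup_\e\|S_\e\|_{L^2(m)\to L^2(m)}\le C(d,N,\lambda)\Big(1+\sup_\e\|S_\e1\|_{m,\lambda}\Big).
\]
\end{theorem}

The weak boundedness property and the condition on the adjoint, which appear in the general statement, are automatic here because $K$ is odd. The linear form of the bound follows by dividing $K$ by the quantity in parentheses.

\begin{theorem}[\cite{NToV14}; \cite{Le99} for $d=2$]\label{t:NToV}
Let $G\subset\R^d$ be compact with $\Ha^{d-1}(G)<\infty$. If the Riesz transform is bounded on $L^2(\Ha^{d-1}\llcorner G)$, then $G$ is countably $\Ha^{d-1}$-rectifiable.
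\end{theorem}

\begin{theorem}[{\cite[Chapter 20]{Ma95}, \cite{To20}}]\label{t:pv}
Let $E\subset\R^d$ be countably $\Ha^{d-1}$-rectifiable, and let $m$ be a finite signed measure on $\R^d$. Then $\lim_{\e\to0}R_\e m(x)$ exists for $\Ha^{d-1}$-a.e. $x\in E$.
\end{theorem}

\subsection{The relative momentum}
Let $(\rho,u,p)$ be a weak solution, and write $D_t:=\partial_t+u\cdot\nabla$. We call $t$ a \emph{good time} if it is a Lebesgue point of $t\mapsto(\rho_t,u_t)\in L^1_\loc(\Omega)$. Almost every time is good. Let $a,\phi$ be Lipschitz vector fields in space-time, with $\phi$ compactly supported in space. We test the momentum equation with $\phi$ and the continuity equation with $a\cdot\phi$. For all good times $t_1,t_2$, this gives
\begin{equation}\label{eq:relative}
\Big[\int\rho(u-a)\cdot\phi\dd x\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\big[\rho(u-a)\cdot D_t\phi-\rho\,\phi\cdot D_ta+p\dv\phi+f\cdot\phi\big]\dd x\dd t.
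\end{equation}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Rectifiability}

\begin{proof}[Proof of Theorem \ref{t:structure}]
The statement is local. After multiplying by a cutoff, we may assume that $u\in\X(\R^d)$ has compact support. Write $\sigma:=\A u=\xi\mu$, with $|\xi|=1$. For a finite $\Lambda$-valued measure $\sigma_1$, set
\[
T_\e\sigma_1(x):=\int_{|x-y|>\e}\cl(k(x-y))\dd\sigma_1(y).
\]
Since $\A^2=\Delta$, we have $u=\cl(k)*\sigma$. The average of $k$ over $B_\e(x)$ equals $k(x)$ if $|x|>\e$, and $a_d\e^{-d}x$ otherwise. Hence, for all $x$ and $\e$,
\begin{equation}\label{eq:average}
\fint_{B_\e(x)}u\dd y=T_\e\sigma(x)+a_d\e^{-d}\int_{|x-y|\le\e}\cl(x-y)\dd\sigma(y).
\end{equation}

\step{1}{Freezing the direction}
For an integer $N\ge1$, let
\[
E_N:=\Big\{x:\ \limsup_{r\to0}r^{1-d}\mu(B_r(x))\ge N^{-1},\quad\sup_{r>0}r^{1-d}\mu(B_r(x))\le N\Big\}.
\]
By \cite[Theorem 2.56]{AFP00}, these sets cover $\Ha^{d-1}$-almost all of $\Sigma_u$, and the measures $\mu\llcorner E_N$ and $\Ha^{d-1}\llcorner E_N$ are comparable. We fix $N$ and show that $E_N$ is rectifiable. In Steps 1--3, implicit constants depend only on $d$ and $N$. Let $\delta=\delta(d,N)>0$ be a small number, to be chosen in Step 3.

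By Besicovitch's differentiation theorem and inner regularity, $\mu$-almost all of $E_N$ is covered by countably many compact sets $G\subset E_N$ with the following property. There are a unit element $\xi_0\in\Lambda$ and a radius $r_0>4\diam G$ such that
\[
\int_{B_r(x)}|\xi-\xi_0|\dd\mu\le\delta\,\mu(B_r(x))\qquad\text{for all }x\in G,\ r\le r_0.
\]
It suffices to treat one such set $G$. Let $B$ be a ball of radius $r_0$ centered on $G$, and set $\mu':=\mu\llcorner B$ and $\sigma':=\xi\mu'$. For $x\in G$, we have $B_r(x)\subset B$ if $r\le r_0/2$, and $B\subset B_{3r}(x)$ otherwise. Therefore
\begin{equation}\label{eq:frozen}
\int_{B_r(x)}|\xi-\xi_0|\dd\mu'\le\delta\,\mu'(B_{3r}(x))\qquad\text{for all }x\in G,\ r>0.
\end{equation}
Since $u$ is bounded, \eqref{eq:average} shows that $T_\e\sigma$ is bounded on $E_N$ uniformly in $\e$. As $\dist(G,B^c)>0$, it follows that
\begin{equation}\label{eq:onG}
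\sup_{\e>0}\,\sup_{x\in G}|T_\e\sigma'(x)|<\infty.
\end{equation}

\step{2}{Spreading the mass outside $G$}
Let $\Phi:=\dist(\cdot,G)$. Let $\pi_y$ be the uniform probability measure on $B_{\Phi(y)/2}(y)$ if $y\notin G$, and the Dirac mass at $y$ if $y\in G$. Define
\[
m:=\int\pi_y\dd\mu'(y),\qquad\tilde\sigma:=\int\pi_y\,\xi(y)\dd\mu'(y).
\]
Then $|\tilde\sigma|\le m$ and $m\llcorner G=\mu\llcorner G$. For $x\in G$ and $w\in\supp\pi_y$, we have
\begin{equation}\label{eq:distances}
\tfrac12|y-x|\le|w-x|\le\tfrac32|y-x|.
\end{equation}
Consequently,
\begin{equation}\label{eq:balls}
\mu'(B_{r/2}(x))\le m(B_r(x))\le\mu'(B_{2r}(x))\qquad\text{for }x\in G.
\end{equation}
If $w\notin G$ and $w\in\supp\pi_y$, then $\frac23\Phi(w)\le\Phi(y)\le2\Phi(w)$ and $|y-w|\le\Phi(w)$. All such $y$ lie in a ball of radius $3\Phi(w)$ centered on $G$, whose mass is $\lesssim\Phi(w)^{d-1}$. Thus
\begin{equation}\label{eq:density}
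m\lesssim\Phi^{-1}\mathcal L^d\qquad\text{on }\R^d\setminus G.
\end{equation}
Using \eqref{eq:density} for $r\le\Phi(w)/2$ and \eqref{eq:balls} otherwise, we obtain
\begin{equation}\label{eq:growth}
m(B_r(w))\lesssim r^{d-1}\qquad\text{for all }w\in\R^d,\ r>0.
\end{equation}

We claim that
\begin{equation}\label{eq:everywhere}
M_0:=\sup_{\e>0}\,\sup_{w\in\R^d}|T_\e\tilde\sigma(w)|<\infty.
\end{equation}
First let $x\in G$. If $|y-x|>2\e$, then $\supp\pi_y$ is disjoint from $\overline{B_\e(x)}$. Since $k$ is harmonic away from the origin, such a point $y$ gives the same contribution to $T_\e\tilde\sigma(x)$ and to $T_\e\sigma'(x)$. The remaining points contribute at most $a_d\e^{1-d}\mu(B_{3\e}(x))\lesssim1$ to each. So the bound on $G$ follows from \eqref{eq:onG}.

Now let $w\notin G$, let $x\in G$ be a nearest point, and put $r:=\max\{\e,2\Phi(w)\}$. By \eqref{eq:density} and \eqref{eq:growth},
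\[
|T_\e\tilde\sigma(w)-T_r\tilde\sigma(w)|\lesssim\int_{|y-w|\le2\Phi(w)}\frac{\dd m(y)}{|y-w|^{d-1}}\lesssim1.
\]
Since $|w-x|\le r/2$, we also have
\[
|T_r\tilde\sigma(w)-T_r\tilde\sigma(x)|\lesssim r^{1-d}m(B_{2r}(x))+r\int_{|y-x|\ge2r}\frac{\dd m(y)}{|y-x|^d}\lesssim1.
\]
This proves \eqref{eq:everywhere}.

\step{3}{Absorption}
For $\tau>0$, let $A_\tau$ be the supremum over $\e\ge\tau$ of the norms of $g\mapsto R_\e(gm)$ on $L^2(m)$. It is finite because $m$ is finite. Define $h$ by $hm=\xi_0m-\tilde\sigma$, so that $|h|\le2$. Then
\begin{equation}\label{eq:split}
\cl(R_\e m)\,\xi_0=T_\e\tilde\sigma+T_\e(hm).
\end{equation}
Let $\e\ge\tau$, and let $Q$ be a cube of diameter $r$. By \eqref{eq:growth} and the bounds on $k$ and $\nabla k$, the oscillation of $T_\e(h\mathbf 1_{\R^d\setminus2Q}\,m)$ on $Q$ is $\lesssim1$. For the local part there are two cases.

If $\dist(Q,G)>2r$, then $\Phi\ge r$ on $2Q$, and \eqref{eq:density} gives $|T_\e(h\mathbf 1_{2Q}\,m)|\lesssim1$ on $Q$.

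Otherwise $2Q\subset B_{4r}(x)$ for some $x\in G$. By \eqref{eq:distances}, \eqref{eq:frozen} and \eqref{eq:balls},
\[
\int_{2Q}|h|^2\dd m\le2\int_{B_{8r}(x)}|\xi-\xi_0|\dd\mu'\le2\delta\,m(B_{48r}(x))\le2\delta\,m(\lambda Q),
\]
where $\lambda$ depends only on $d$. Hence $\int_Q|T_\e(h\mathbf 1_{2Q}\,m)|^2\dd m\lesssim\delta A_\tau^2\,m(\lambda Q)$.

By \eqref{eq:isometry}, the linear map $v\mapsto\cl(v)\xi_0$ is an isometry. Therefore \eqref{eq:split} controls every component of $R_\e m$, and
\[
\sup_{\e\ge\tau}\|R_\e m\|_{m,\lambda}\lesssim1+M_0+\sqrt\delta\,A_\tau.
\]
We apply Theorem \ref{t:T1} to the components of $k(x)\chi(|x|/\tau)$, where $\chi$ is smooth, vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. For $\e\ge\tau$ we have $S_\e g=R_\e(gm)$. For $\e<\tau$, \eqref{eq:growth} gives $|S_\e1-R_\tau m|\lesssim1$. We conclude that
\[
A_\tau\le C(d,N)\big(1+M_0+\sqrt\delta\,A_\tau\big).
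\]
Choose $\delta$ so that $C(d,N)\sqrt\delta\le\frac12$. Then $A_\tau$ is bounded independently of $\tau$, so the Riesz transform is bounded on $L^2(m)$. Since $m\llcorner G$ is comparable to $\Ha^{d-1}\llcorner G$, it is also bounded on $L^2(\Ha^{d-1}\llcorner G)$. By Theorem \ref{t:NToV}, the set $G$ is rectifiable. Hence so is $\Sigma_u$.

\step{4}{The blow-ups}
By Step 1 and Lemma \ref{l:cut}, we have $\mu\llcorner\Sigma_u=\theta\,\Ha^{d-1}\llcorner\Sigma_u$ with $0<\theta<\infty$. We apply \cite[Theorem 2.83]{AFP00} and Besicovitch's theorem. At $\Ha^{d-1}$-a.e. $x\in\Sigma_u$ there is a unit vector $n$ such that, as $r\to0$,
\[
r^{1-d}\mu(x+r\,\cdot)\rightharpoonup\theta(x)\,\Ha^{d-1}\llcorner n^\perp,\qquad
r^{1-d}\sigma(x+r\,\cdot)\rightharpoonup\theta(x)\xi(x)\,\Ha^{d-1}\llcorner n^\perp.
\]
At such a point the last term in \eqref{eq:average} tends to zero, by the symmetry of the limit measure. By Theorem \ref{t:pv}, we may therefore assume that $\fint_{B_r(x)}u$ converges to some $\bar u$.

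The family $u(x+r\,\cdot)$ is precompact in $L^1_\loc$. Each limit $U$ is bounded and satisfies $\A U=\theta(x)\xi(x)\Ha^{d-1}\llcorner n^\perp$ and $\fint_{B_1}U=\bar u$. By Liouville's theorem, these conditions force
\[
U(y)=\bar u+\tfrac12\operatorname{sign}(y\cdot n)\,\theta(x)\,\cl(n)\xi(x).
\]
So $x$ is a jump point, and $\theta\xi=\cl(n)(u^+-u^-)=n\cdot(u^+-u^-)+n\wedge(u^+-u^-)$ at $x$.

If $x\notin\Sigma_u$, the family $u(x+r\,\cdot)$ is again precompact. Each limit solves $\A U=0$ and is therefore constant. Hence the mean oscillation tends to zero.
\end{proof}

\subsection{Increments in space and time}
In this subsection and the next two, $(\rho,u,p)$ is as in Theorem \ref{t:main}, and $\mu,\Sigma$ are given by \eqref{eq:mu}. We write $\mu_t=|\omega_t|$. Discarding a null set of times, we consider only good times at which $u_t$ is divergence-free and belongs to $\X(\Omega)$. The letter $O$ denotes an open set compactly contained in $\Omega\times(0,T)$. Implicit constants may depend on $O$ and on the solution, and all scales are small compared with the distance from $O$ to the boundary.

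We measure spatial increments by
\[
g_\ell:=|u-u^\ell|+\ell|\nabla u^\ell|.
\]
By Poincar\'e's inequality,
\begin{equation}\label{eq:poincare}
\inf_c\fint_{B_\ell(x)}|u_t-c|^2\dd y\lesssim\fint_{B_\ell(x)}g_\ell(y,t)^2\dd y.
\end{equation}
For a compact set $G$ in space-time with slices $G_t$, let $F(G,r):=\{(x,t):\dist(x,G_t)>r\}$, with $\dist(x,\emptyset)=\infty$. The next lemma says that quadratic increments concentrate near $\Sigma$.

\begin{lemma}\label{l:space}
We have $\int_Og_\ell^2\lesssim\ell$. Moreover, for every compact $G\subset\Sigma$ and every $K\ge1$,
\begin{equation}\label{eq:far}
\limsup_{\ell\to0}\frac1\ell\int_{O\cap F(G,K\ell)}g_\ell^2\dd x\dd t\lesssim\mu(\Sigma\setminus G)+\frac1K,
\end{equation}
with a constant independent of $G$ and $K$.
\end{lemma}

\begin{proof}
Set $\vartheta_r(x,t):=\min\{1,r^{1-d}\mu_t(B_r(x))\}$, and fix a small $r_0=r_0(O)$. We expand $u-u^\ell$ over the dyadic scales below $\ell$, and $\nabla u^\ell$ over those between $\ell$ and $r_0$. By \eqref{eq:dyadic},
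\[
g_\ell\lesssim\ell+\sum_{j\in\mathbb Z,\ 2^j\ell\le r_0}\min\{1,2^{-j}\}\,\vartheta_{2^j\ell}\qquad\text{a.e. in }O.
\]
If $|x-y|<r$, then $\vartheta_r(x,t)\le2^{d-1}\vartheta_{2r}(y,t)$. Therefore
\[
\vartheta_r(x,t)^2\lesssim r^{1-d}\int_{B_r(x)}\vartheta_{2r}(y,t)\dd\mu_t(y).
\]
By Fubini's theorem, we obtain
\[
\int_O\vartheta_r^2\lesssim r,\qquad\text{and}\qquad\int_{O\cap F(G,K\ell)}\vartheta_r^2\lesssim r\int_{G^c}\vartheta_{2r}\dd\mu\quad\text{if }r\le K\ell.
\]
The first bound and Minkowski's inequality give $\|g_\ell\|_{L^2(O)}\lesssim\ell+\ell^{1/2}\sum_j2^{-|j|/2}\lesssim\ell^{1/2}$. Using the second bound for $2^j\le K$, we get
\[
\ell^{-1/2}\|g_\ell\|_{L^2(O\cap F(G,K\ell))}\lesssim\ell^{1/2}+K^{-1/2}+\sum_{2^j\le K}2^{-|j|/2}\Big(\int_{G^c}\vartheta_{2^{j+1}\ell}\dd\mu\Big)^{1/2}.
\]
Since $\vartheta_r\le1$, and $\vartheta_r\to0$ pointwise outside $\Sigma$, dominated convergence gives \eqref{eq:far}.
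\end{proof}

To control increments in time we test the equation with the increment itself. This device comes from the existence theory for inhomogeneous viscous fluids, see \cite{Si90}.

\begin{lemma}\label{l:time}
For small $|h|$ we have $\int_O|u(x,t+h)-u(x,t)|^2\dd x\dd t\lesssim|h|$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\Omega)$ and a compact interval $J\subset(0,T)$. For $0<h\le\ell$ set
\[
w_h(x,t):=u^\ell(x,t+h)-u^\ell(x,t),\qquad Y:=\sup_{0<h\le\ell}\|\chi w_h\|_{L^2(\Omega\times J)}<\infty.
\]
For a.e. $t\in J$, apply \eqref{eq:relative} between $t$ and $t+h$ with the time-independent fields $a=u^\ell(\cdot,t)$ and $\phi=\chi^2w_h(\cdot,t)$. The left-hand side is at least
\[
\rho_0\int\chi^2|w_h(t)|^2\dd x-C\int\chi^2|w_h(t)|\big(g_\ell(t)+g_\ell(t+h)\big)\dd x.
\]
On the right-hand side, $\dv\phi=w_h\cdot\nabla\chi^2$ is bounded. Hence the terms containing $p$, $f$ or $\nabla\chi$ contribute at most $Ch$ after integration over $t\in J$. The other terms are bounded by
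\[
\frac C\ell\int_0^h\!\!\int\chi^2\big(g_\ell(t+s)+|w_s(t)|+|w_h(t)|\big)\big(g_\ell(t)+g_\ell(t+h)\big)\dd x\dd s.
\]
We integrate over $J$, use the Cauchy--Schwarz inequality and Lemma \ref{l:space}, and take the supremum over $h$. This gives $\rho_0Y^2\lesssim\ell+\ell^{1/2}Y$, so $Y\lesssim\ell^{1/2}$. To conclude, note that $|u(t+\ell)-u(t)|\le|w_\ell(t)|+g_\ell(t)+g_\ell(t+\ell)$. Negative increments follow by translation.
\end{proof}

\subsection{The motion of the sheets}
If a velocity takes only the two values $u^\pm$, then $(u-u^+)\otimes(u-u^-)=0$. In the frame moving with $u^-$, the momentum relative to $u^+$ then has no convective flux, whatever the density is. The following lemma exploits this fact.

\begin{lemma}\label{l:two}
Given $M,\rho_0,\kappa,L,\delta>0$ and $s\in\R$, there are $R,C>0$ with the following property. Let $(\rho,u,p)$ be a weak solution near $\overline{\Cy_R}$ with $\rho_0\le\rho\le M$ and $|u|\le M$, for which $0$ and $s$ are good times. Let $U$ be a profile \eqref{eq:profile} with $|u^\pm|\le M$, $|u^+-u^-|\ge\kappa$ and $u^+\cdot n=u^-\cdot n$. If $|y_0|\le L$ and $|(y_0-su^-)\cdot n|\ge\delta$, then
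\begin{equation}\label{eq:two}
\frac1C\le\|u_0-U\|_{L^1(B_R)}+\|u_s-U(\cdot-y_0)\|_{L^1(B_R)}+\int_{\Cy_R}\big(|u-u^+||u-u^-|+|f|\big).
\end{equation}
\end{lemma}

\begin{proof}
Replacing $(u^+,u^-,n)$ by $(u^-,u^+,-n)$ if necessary, we may assume that $h:=(y_0-su^-)\cdot n\ge\delta$. Choose coordinates $y=(y',y_d)$ in which $n=e_d$ and $u^+-u^-$ is a positive multiple of $e_1$. Put $H:=L+M|s|$, so that $H\ge h$. Take nonnegative functions $\zeta\in C_c^\infty(\R^{d-1})$ and $\gamma\in C_c^\infty((0,\delta))$ of unit mass, and set
\[
\Psi(y):=\zeta(y')\int_{y_d-H}^{y_d}\gamma,\qquad\phi:=\partial_d\Psi\,e_1-\partial_1\Psi\,e_d.
\]
The field $\phi$ is divergence-free and compactly supported in $\{y_d>0\}$. For $y_d<h$, we have $\phi\cdot e_1=\zeta(y')\gamma(y_d)$. Choose $R>|s|$ so that $\phi(\cdot-tu^-)$ is supported in $B_R$ for $|t|\le|s|$.

We apply \eqref{eq:relative} between $0$ and $s$, with $a=u^+$ and the test field $\phi(y-tu^-)$. The pressure drops out, and the material derivative of the test field is $((u-u^-)\cdot\nabla)\phi$. So the right-hand side is bounded by a multiple of the integral in \eqref{eq:two}.

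On the left-hand side we replace $u_0$ by $U$ and $u_s$ by $U(\cdot-y_0)$. The errors are bounded by a multiple of the two norms in \eqref{eq:two}. The term at time $0$ then vanishes, because $U=u^+$ on $\supp\phi$. The term at time $s$ becomes
\[
-|u^+-u^-|\int_{\{y_d<h\}}\rho_s(y+su^-)\,\zeta(y')\gamma(y_d)\dd y\le-\kappa\rho_0.
\]
This proves \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:motion}]
For $z=(x,t)$, set $u_{z,\ell}(y,s):=u(x+\ell y,t+\ell s)$. With $\rho$ and $p$ rescaled in the same way, this is a weak solution with force $\ell f(z+\ell\,\cdot)$.

We call a compact set $G\subset\Sigma$ \emph{regular} if the following conditions hold.
\begin{enumerate}
\item[(a)] The profile $U_z$ exists and satisfies $u^+\cdot n=u^-\cdot n$ for all $z\in G$. The map $z\mapsto U_z\in L^1(B_1)$ is continuous on $G$, and $u_{z,\ell}(\cdot,0)\to U_z$ in $L^1(B_1)$ uniformly on $G$.
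\item[(b)] For some $\kappa>0$, we have $|u^+-u^-|\ge\kappa$ and $\mu_t(B_r(x))\le\kappa^{-1}r^{d-1}$ for all $(x,t)\in G$ and $r>0$.
\end{enumerate}
By scaling, (a) then holds on every ball $B_R$. Finite unions of regular sets are regular. The maps $z\mapsto u_{z,\ell}(\cdot,0)\in L^1(B_1)$ are measurable and depend continuously on $\ell>0$. So Theorem \ref{t:structure} and the theorems of Egorov and Lusin give regular sets with $\mu(\Sigma\setminus G)$ arbitrarily small. It therefore suffices to prove the convergence on a fixed regular set $G$. Constants may now depend on $G$.

By (b), we have $\mu_t(G_t\cap B_r(y))\lesssim r^{d-1}$ for all $y,t,r$. Hence, for $\varphi\ge0$,
\begin{equation}\label{eq:fubini}
\int_G\fint_{B_r(x)}\varphi(y,t)\dd y\dd\mu(x,t)\lesssim\frac1r\int\varphi\dd y\dd t.
\end{equation}
We also have $\mu(G\cap\Cy_r(z))\lesssim r^d$. Since $\mathcal L^{d+1}(G)=0$, Besicovitch's theorem gives
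\begin{equation}\label{eq:negligible}
\mu(\Cy_r(z)\setminus G)+\int_{\Cy_r(z)}|f|=o(r^d)\qquad\text{for $\mu$-a.e. }z\in G.
\end{equation}
At these points the rescaled forces tend to zero in $L^1_\loc$.

\step{1}{The sheet persists}
Fix $s\in\R$ and $\e>0$. We claim that there are $L>0$ and sets $\mathcal B_\ell\subset G$ with $\limsup_{\ell\to0}\mu(\mathcal B_\ell)\le\e$ such that the following holds. For each $z\in G\setminus\mathcal B_\ell$ there is $y_0=y_0(z,\ell)$ with $|y_0|\le L$, and
\begin{equation}\label{eq:persist}
\lim_{\ell\to0}\ \sup_{z\in G\setminus\mathcal B_\ell}\|u_{z,\ell}(\cdot,s)-U_z(\cdot-y_0)\|_{L^1(B_R)}=0\qquad\text{for every }R.
\end{equation}
Let $G'\supset G$ be regular and let $K\ge1$. Put $r:=K\ell$ and
\[
\mathcal B_\ell:=\{(x,t)\in G:\ \dist(x,G'_{t+\ell s})>(K+1)r\}.
\]
For small $\ell$ and $\mu$-a.e. $(x,t)\in G$, conditions (a) and (b) and inequality \eqref{eq:poincare} give
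\[
1\lesssim\inf_c\fint_{B_r(x)}|u_t-c|^2\dd y\lesssim\fint_{B_r(x)}\Big(g_r(y,t+\ell s)^2+|u(y,t+\ell s)-u(y,t)|^2\Big)\dd y.
\]
If $(x,t)\in\mathcal B_\ell$, the points $(y,t+\ell s)$ in this integral belong to $F(G',Kr)$. We integrate over $\mathcal B_\ell$, and use \eqref{eq:fubini} and Lemmas \ref{l:space} and \ref{l:time} on a fixed neighborhood of $G$. The result is
\[
\limsup_{\ell\to0}\mu(\mathcal B_\ell)\lesssim\mu(\Sigma\setminus G')+\frac{1+|s|}{K},
\]
with a constant independent of $G'$ and $K$. Choose $G'$ and $K$ so that the left-hand side is at most $\e$, and set $L:=K(K+1)$. For $z\in G\setminus\mathcal B_\ell$ there is $y_0$ with $|y_0|\le L$ and $z':=(x+\ell y_0,t+\ell s)\in G'$. Since $u_{z,\ell}(y,s)=u_{z',\ell}(y-y_0,0)$, condition (a) for $G'$ gives \eqref{eq:persist}.

\step{2}{Proof of (i)}
Every translate of $U_z$ takes only the values $u^\pm(z)$. Since $\e$ is arbitrary in Step 1, for all $s$ and $R$ we have
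\[
\lim_{\ell\to0}\int_G\int_{B_R}|u_{z,\ell}(y,s)-u^+(z)|\,|u_{z,\ell}(y,s)-u^-(z)|\dd y\dd\mu(z)=0.
\]
By dominated convergence, the same holds after integration over $s\in(-R,R)$.

Now fix $s$, $\e$ and $\delta$, take $L$ from Step 1, and apply Lemma \ref{l:two} to $u_{z,\ell}$ for $z\in G\setminus\mathcal B_\ell$. On these sets the right-hand side of \eqref{eq:two} tends to zero in measure, by (a), \eqref{eq:persist}, \eqref{eq:negligible} and the last limit. Hence $|(y_0-su^-)\cdot n|<\delta$ outside a subset of $G$ of measure at most $\e+o(1)$. For these points and any $R$, \eqref{eq:persist} gives
\[
\|u_{z,\ell}(\cdot,s)-W_z(\cdot,s)\|_{L^1(B_R)}\lesssim\delta R^{d-1}+o(1).
\]
As $\e$ and $\delta$ are arbitrary, this norm tends to zero in $L^1(\mu\llcorner G)$ for every $s$. Integrating in $s$ proves (i).

\step{3}{Proof of (ii)}
Assume that $p$ is bounded. Fix $z\in G$ satisfying \eqref{eq:negligible} and a sequence $\ell_k\to0$. After passing to a subsequence, for a.e. $s$ all the times $t_k:=t+\ell_ks$ are good and
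\[
\ell_k^{1-d}\mu_{t_k}\big(B_{R\ell_k}(x)\setminus G_{t_k}\big)\to0\qquad\text{for every }R.
\]
We claim that $\ell_k^{-1}\dist(x,G_{t_k})$ is bounded for each such $s$. If not, the vorticity of $u_{z,\ell_k}(\cdot,s)$ tends to zero locally in mass along a further subsequence. We may then assume that $u_{z,\ell_k}(\cdot,s)$ converges in $L^1_\loc$ to a constant $c$. By symmetry, suppose that $c\ne u^+$. Let $\zeta\ge0$ be a test function of unit mass supported in $\{y\cdot n>0\}$. Apply \eqref{eq:relative} to the rescaled solutions between $0$ and $s$, with $a=c$ and $\phi(y)=(u^+-c)\zeta(y/R)$. Letting $k\to\infty$ and using the bound on $p$, we obtain
\[
\rho_0|u^+-c|^2R^d\lesssim|s|R^{d-1}.
\]
This is false for large $R$, which proves the claim.

By (a), for a.e. $s$ there is thus a bounded sequence $y_k$ with $u_{z,\ell_k}(\cdot,s)-U_z(\cdot-y_k)\to0$ in $L^1_\loc$. By dominated convergence and \eqref{eq:negligible}, the right-hand side of \eqref{eq:two} tends to zero. Lemma \ref{l:two} gives $(y_k-su^-)\cdot n\to0$, so $u_{z,\ell_k}\to W_z$ in $L^1_\loc$. Since the original sequence was arbitrary, the whole family converges.

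In particular, $z$ is a jump point of $u$ as a function of $d+1$ variables. The jump set of a locally integrable function on $\R^{d+1}$ is countably $\Ha^d$-rectifiable \cite{DN21}, and this proves (ii).
\end{proof}

\subsection{The energy balance}
As in \cite{CY19}, we test the momentum equation with a space-time average of the velocity. This field is divergence-free, so the pressure causes no error. We also add a corrector to the energy, chosen so that every term of the flux contains a spatial increment.

\begin{proof}[Proof of Theorem \ref{t:main}]
\step{1}{The flux}
For small $\ell$, define the locally Lipschitz functions
\[
v(t):=\frac1{2\ell}\int_{t-\ell}^{t+\ell}u^\ell(s)\dd s,\qquad
q(t):=\frac1{2\ell}\int_{t-\ell}^{t}\big(u^\ell(s)-v(t)\big)\cdot\big(u^\ell(s+\ell)-v(t)\big)\dd s,
\]
where the variable $x$ is omitted. Expanding the product gives
\[
q(t)=\frac1{2\ell}\int_{t-\ell}^tu^\ell(s)\cdot u^\ell(s+\ell)\dd s-\frac{|v(t)|^2}2,\qquad\text{and hence}\qquad\partial_tq=(u^\ell-v)\cdot\partial_tv.
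\]
Consequently, the flux
\begin{equation}\label{eq:flux1}
\Pi_\ell:=(u-v)\cdot D_tv-D_tq
\end{equation}
can also be written as
\begin{equation}\label{eq:flux2}
\Pi_\ell=(u-u^\ell)\cdot\partial_tv+(u-v)\cdot(u\cdot\nabla)v-u\cdot\nabla q.
\end{equation}
Multiply the momentum equation by $v$ and the continuity equation by $\frac12|v|^2+q$, and subtract. With $e:=u\cdot v-\frac12|v|^2-q$, and since $\dv v=0$, we obtain
\[
\partial_t(\rho e)+\dv(\rho eu+pv)=f\cdot v+\rho\,\Pi_\ell.
\]
As $\ell\to0$, we have $v\to u$ and $q\to0$ in $L^1_\loc$, with uniform bounds. Comparing with \eqref{eq:balance}, we find
\begin{equation}\label{eq:limit}
D[u]=-\lim_{\ell\to0}\rho\,\Pi_\ell\qquad\text{in }\mathcal D'.
\end{equation}
Set $P_\ell(z):=\ell\fint_{\Cy_\ell(z)}|\Pi_\ell|$. By Fubini's theorem, it suffices to show that $\ell^{-1}\int_OP_\ell\dd z\to0$ along a sequence, for every $O$.

\step{2}{Two bounds for $P_\ell$}
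We introduce the spatial and the space-time oscillations
\[
\alpha_r(z)^2:=\fint_{t-r}^{t+r}\inf_c\fint_{B_r(x)}|u_s-c|^2\dd y\dd s,\qquad\beta_r(z)^2:=\inf_c\fint_{\Cy_r(z)}|u-c|^2.
\]
By \eqref{eq:poincare}, we have $\alpha_r(z)^2\lesssim\fint_{\Cy_r(z)}g_r^2$. The difference $\beta_r^2-\alpha_r^2$ is the variance in time of the spatial mean of $u$, and it is controlled by the time increments. So Lemmas \ref{l:space} and \ref{l:time} give
\begin{equation}\label{eq:beta}
\int_O\beta_r^2\dd z\lesssim r.
\end{equation}

On $\Cy_\ell(z)$, all the quantities in \eqref{eq:flux2} depend only on the values of $u$ in $\Cy_{2\ell}(z)$. Let $|s|\le\ell$. The fields $u-u^\ell$, $\ell\nabla v$ and $\ell\nabla u^\ell(\cdot,\cdot+s)$ do not change if a function of time is added to $u$. Hence their averaged $L^2$ norms on $\Cy_\ell(z)$ are $\lesssim\alpha_{2\ell}(z)$. The fields $u-v$, $\ell\partial_tv$ and $u^\ell(\cdot,\cdot+s)-v$ do not change if a constant is added to $u$, so their norms are $\lesssim\beta_{2\ell}(z)$. After differentiating the definition of $q$, each term of \eqref{eq:flux2} contains one factor of each kind. Since $u$ is bounded, we get
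\begin{equation}\label{eq:P1}
P_\ell(z)\lesssim\alpha_{2\ell}(z)\,\beta_{2\ell}(z).
\end{equation}

Next, let $W$ be any translate of one of the moving sheets $W_{z_0}$, with normal $n$ and states $u^\pm$. The functions $v$ and $q$ built from $W$ depend only on $(y-su^-)\cdot n$. Since $(W-u^-)\cdot n=0$, they are annihilated by $\partial_s+W\cdot\nabla$. By \eqref{eq:flux1}, the flux of $W$ vanishes. On the other hand, \eqref{eq:flux2} with $\ell=1$ defines a map from $L^1(\Cy_2)$ to $L^1(\Cy_1)$ which is Lipschitz on bounded subsets of $L^\infty$. By scaling,
\begin{equation}\label{eq:P2}
P_\ell(z)\lesssim\|u(z+\ell\,\cdot)-W\|_{L^1(\Cy_2)}.
\end{equation}

\step{3}{Conclusion}
By Theorem \ref{t:motion}(i), there is a sequence $\ell\to0$ along which $u(z+\ell\,\cdot)\to W_z$ in $L^1_\loc$ for $\mu$-a.e. $z\in\Sigma$. We work along this sequence. Fix $\e>0$ and $K\ge6$. By Egorov's theorem, there is a compact set $G\subset\Sigma$ with $\mu(\Sigma\setminus G)<\e$ on which this convergence is uniform and $|u^+-u^-|$ is bounded below. Let
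\[
N_\ell:=\{z\in O:\ \dist(z,G)\le K\ell\}.
\]
By \eqref{eq:P2}, $P_\ell\to0$ uniformly on $N_\ell$. For $z\in N_\ell$, the cylinder $\Cy_{(K+1)\ell}(z)$ contains $\Cy_\ell(z_0)$ for some $z_0\in G$. The field $W_{z_0}$ takes each of its two values on half of $\Cy_1$. Hence $\beta_{(K+1)\ell}\ge c(G,K)>0$ on $N_\ell$ for small $\ell$. By \eqref{eq:beta} and Chebyshev's inequality, $|N_\ell|\le C(G,K)\,\ell$. Therefore
\[
\frac1\ell\int_{N_\ell}P_\ell\dd z\to0.
\]
For $z\in O\setminus N_\ell$, we have $\Cy_{2\ell}(z)\subset F(G,(K-3)\ell)$. Let $O'$ be a slightly larger open set than $O$. By \eqref{eq:P1}, \eqref{eq:beta} and \eqref{eq:far},
\[
\limsup_{\ell\to0}\frac1\ell\int_{O\setminus N_\ell}P_\ell\dd z\lesssim\limsup_{\ell\to0}\Big(\frac1\ell\int_{O'\cap F(G,(K-3)\ell)}g_{2\ell}^2\Big)^{1/2}\lesssim\Big(\e+\frac1K\Big)^{1/2}.
\]
The constants here do not depend on $G$ or $K$. Letting $\e\to0$ and $K\to\infty$, we see that $\Pi_\ell\to0$ in $L^1_\loc$ along the sequence. By \eqref{eq:limit}, $D[u]\equiv0$.
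\end{proof}

\begin{remark}[Constant density]\label{r:homogeneous}
For $\rho\equiv1$ there is a proof which avoids Theorem \ref{t:structure}. It follows the double mollification argument of \cite{In25}. The only new point is that the pointwise limits used there can be replaced by a weak limit.

Along a sequence, $(u^\ell)^\ell$ converges weakly-$*$ in $L^\infty_\loc(\mu)$ to some $u^*$. Let $\sigma\ll\mu$ be a finite measure and let $\varphi$ be a test function. Since $\eta$ is even,
\[
\int\varphi\,u^\ell\sigma^\ell\dd x\dd t=\int(\varphi u^\ell)^\ell\dd\sigma=\int\varphi\,(u^\ell)^\ell\dd\sigma+O(\ell)\longrightarrow\int\varphi\,u^*\dd\sigma.
\]
We use this twice. First, with summation over repeated indices, we pass to the limit in $\partial_i(u^\ell_iu^\ell_j)=\frac12\partial_j|u^\ell|^2+u^\ell_i\omega^\ell_{ij}$. The momentum equation becomes
\[
\partial_tu+\nabla\big(p+\tfrac12|u|^2\big)=f-V,\qquad V_j:=u^*_i\omega_{ij}.
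\]
Second, we mollify this equation and multiply it by $u^\ell$. We find $D[u]=\lim u^\ell\cdot V^\ell=u_i^*u_j^*\omega_{ij}$, which vanishes by antisymmetry.
\end{remark}

\subsection{Interfaces, walls and the inviscid limit}

\begin{proof}[Proof of Corollary \ref{c:interface}]
By Lemma \ref{l:cut}, we have $|\omega_t|(\Omega)\le|\omega_t|(\Omega\setminus S_t)+C_d\|u\|_{L^\infty}\Ha^{d-1}(S_t)$ for a.e. $t$. Hence Theorem \ref{t:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:wall}]
Extend $u_t$ by zero. For a.e. $t$ the extension is divergence-free in $\R^d$, and it belongs to $\X(\R^d)$ by Lemma \ref{l:cut} with $S=\partial\Omega$. At $\Ha^{d-1}$-a.e. $x\in\partial\Omega$ the outer normal $n_{\partial\Omega}(x)$ exists, and every blow-up of $u_t$ vanishes on the outer half-space. By Theorem \ref{t:structure}, at almost every such point there are two possibilities. Either the blow-ups are constant, and hence zero, or $u_t$ has a tangential jump across $n_{\partial\Omega}(x)^\perp$ with one state equal to zero. In both cases
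\[
\lim_{r\to0}\fint_{B_r(x)}|u_t(y)\cdot n_{\partial\Omega}(x)|\dd y=0.
\]
Thus $u_t$ has zero normal Lebesgue trace on $\partial\Omega$. By \cite[Corollary 1.6]{IV24}, a bounded solution with this property and with $D[u]\equiv0$ satisfies the global balance. We conclude by Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:viscous}]
Let $u_{\rm in}$ be the initial datum. By \eqref{eq:L1} and the equations,
\[
\|u_\nu-u_\nu^\ell\|_{L^2_{x,t}}^2\lesssim\ell,\qquad\|\partial_tu_\nu^\ell\|_{L^\infty_tL^2_x}\lesssim\ell^{-1}+\nu\ell^{-2}.
\]
Hence every sequence $\nu\to0$ has a subsequence along which $u_\nu\to u$ in $L^2_{x,t}$, and in $L^2_x$ for a.e. $t$. The limit is a bounded Euler solution with $p\in L^\infty_tL^2_x$. By lower semicontinuity and Fatou's lemma, $b(t):=1+|\omega_t|(\T^d)$ is integrable. Theorem \ref{t:main} is local, so it applies on the torus and shows that $\|u_t\|_{L^2}$ is constant for a.e. $t$.

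To identify the constant, observe that for a.e. $t$ and all small $\ell$,
\[
\|u_t-u_{\rm in}\|_{L^2}\lesssim(\ell\,b(t))^{1/2}+\frac t\ell+\|u_{\rm in}^\ell-u_{\rm in}\|_{L^2}.
\]
Since $b$ is integrable, there are times $t_k\to0$, outside any given null set, with $t_kb(t_k)\to0$. Taking $\ell_k=(t_k/b(t_k))^{1/2}$, we obtain $u_{t_k}\to u_{\rm in}$ in $L^2$. So $\|u_t\|_{L^2}=\|u_{\rm in}\|_{L^2}$ for a.e. $t$. By the energy inequality, for a.e. $\tau$ we have
\[
\nu\int_0^\tau\!\!\int_{\T^d}|\nabla u_\nu|^2\dd x\dd t\le\tfrac12\|u_{\rm in}\|_{L^2}^2-\tfrac12\|u_\nu(\cdot,\tau)\|_{L^2}^2\longrightarrow0.
\]
The left-hand side is monotone in $\tau$ and the original sequence was arbitrary, so the claim follows.
\end{proof}

\end{document}
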